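\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Canonical expansion and virial radius]
{The canonical cluster expansion up to the virial radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cluster expansion of Pulvirenti and Tsagkarogiannis for the canonical partition function of particles with a stable and tempered pair potential. We enlarge the explicit range of densities in which it converges uniformly in the volume. We also show that, cut off at an order proportional to the volume, it converges exponentially fast wherever the finite volume virial series does. For potentials of finite range, and orders up to a fixed fraction of the side of the box, we find the exact threshold for exponential decay of the terms: it is the radius of convergence of the logarithm of the derivative of the virial series.
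\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The virial series of Mayer \cite{MM} expresses the pressure of a gas in powers of its density. Its convergence was proved by Lebowitz and Penrose \cite{LP} by inverting the relation between density and activity. Pulvirenti and Tsagkarogiannis \cite{PT1} showed that one can also expand the canonical partition function itself. They wrote it as a polymer model on the labels of the particles and proved that, at small density, the terms of the resulting series decay exponentially, uniformly in the volume, and tend to those of Mayer. Zero boundary conditions and finite volume corrections were treated in \cite{PT2}. Morais and Procacci \cite{MP} raised the admissible density to the Lebowitz--Penrose value, which is $0.1448/C(\beta)$ when the stability constant vanishes. Recently Scola \cite{S}, using the tree-graph bound of \cite{PY}, has given a condition with $0.1794$ in place of $0.1448$.

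Much work has meanwhile been done on the virial series, see \cite{Pr1,Pr2,JKT,NF,J}. These results do not carry over to the canonical ensemble, because a canonical coefficient is known to be close to its limit only when its order is small compared to the volume. It is natural to ask whether the canonical expansion is valid as far as the virial series is.

We approach this question without the polymer model. The canonical expansion is the Newton interpolation series of the free energy in the number of particles, and the Newton coefficients of canonical averages obey a first order recursion which can be estimated in a Hardy space. In this way, a lower bound for the density on the boundary of a convex set of complex activities becomes, with no loss, a range of convergence in the canonical ensemble. We construct such a set for every stable potential, which gives a new explicit range. Without convexity we still reach the whole disc of the finite volume virial series, provided the expansion is stopped at an order proportional to the volume; the error is then exponentially small in the volume. For potentials of finite range we also prove a matching converse.

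Several ingredients come from elsewhere. The recursion for complex densities and the continuity argument in Section~\ref{sec4} are modelled on the work of Michelen and Perkins \cite{MiP} for repulsive potentials (see \cite{He} for locally stable hard-core potentials). Invariant sectors were used for the hard-core lattice gas in \cite{BC}. We handle the attraction through physical clusters in the spirit of Hill \cite{Hi}, with the bond weights of \cite{PY}. The first correction in the inverse volume, which we use in Section~\ref{sec6}, is classical, see \cite{LPe}.

We do not know whether the cut-off can be removed in the whole virial disc for every pair potential. We remove it in one third of that disc, and we show in the appendix that the complex analytic information we use is not enough to remove it everywhere.

\section{The model and the results}\label{sec2}

Let $V:\R^d\to\R\cup\{+\infty\}$ be an even, measurable pair potential and let $\beta>0$. We assume that $V$ is tempered, $0<C(\beta):=\int|e^{-\beta V}-1|\,dq<\infty$, and stable. We denote by $B$ and $\bar B$ the smallest non-negative constants such that
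\be\label{stab}
\sum_{1\le i<j\le n}V(q_i-q_j)\ge -Bn,\qquad
\sum_{1\le i<j\le n}V(q_i-q_j)\ge -\bar B(n-1)
\ee
for all configurations. The second is Basuev's constant, and $B\le\bar B\le 2B$. With $V_\pm:=\max(\pm V,0)$ we set
\[
C_\pm:=\int_{\R^d}\bigl(1-e^{-\beta V_\pm(q)}\bigr)\,dq,
\qquad\text{so that}\quad C_++C_-\le C(\beta).
\]

For {\it zero boundary conditions}, $\La$ is any bounded measurable set of positive volume and $v(x,y):=\beta V(x-y)$. For {\it periodic boundary conditions}, $\La=(-L/2,L/2]^d$ and $v(x,y):=\beta\sum_{n\in\Z^d}V(x-y+nL)$. In the periodic case we assume, as in \cite{PT1}, that $V$ is {\it regular}: there is a bounded decreasing $\psi\ge0$ with $\int\psi(|q|)\,dq<\infty$ such that $V(q)\ge-\psi(|q|)$ for all $q$ and $V(q)\le\psi(|q|)$ for large $|q|$. We write $\bar B_L$ for Basuev's constant of the periodized potential. In the appendix we check that
\be\label{BL}
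\limsup_{L\to\infty}\bar B_L\le\bar B .
\ee

In both cases let $H(q_1,\dots,q_N):=\sum_{i<j}v(q_i,q_j)$ and
\[
Z_N:=\frac1{N!}\int_{\La^N}e^{-H}\,dq_1\cdots dq_N,
\qquad Z_N^{int}:=\frac{N!}{|\La|^N}Z_N .
\]
With $(x)_n:=x(x-1)\cdots(x-n+1)$, the expansion of \cite{PT1} reads
\be\label{exp}
\frac1N\log Z_N^{int}=\sum_{n\ge1}F_{N,\La}(n),\qquad
F_{N,\La}(n)=\frac1{n+1}\,\frac{(N-1)_n}{|\La|^n}\,B_{\La}(n),
\ee
where $B_\La(n)$ does not depend on $N$ and $F_{N,\La}(n)=0$ for $n\ge N$. By binomial inversion,
\be\label{Bn}
B_\La(n)=\frac{|\La|^n}{n!}\sum_{j=0}^{n+1}(-1)^{n+1-j}\binom{n+1}{j}\log Z_j^{int},
\ee
which we take as the definition. It is shown in \cite{PT1} that in the periodic case $B_\La(n)$ tends to Mayer's irreducible coefficient $\beta_n$; this statement does not involve the density. The density is restricted only by the bound
\be\label{dec}
|F_{N,\La}(n)|\le Ce^{-cn},
\ee
with $C,c>0$ independent of $N$ and $\La$. Our first result gives an explicit range for it.

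\begin{thm}\label{thm1}
Define $\rho_0$ by
\be\label{rho0}
\frac1{\rho_0}:=e\,\min\Bigl\{e^{\beta\bar B}(C_++2C_-),\ C_++3e^{\beta\bar B}C_-\Bigr\}.
\ee
For zero boundary conditions, if $N\le\kappa\rho_0|\La|$ with $\kappa<1$, then $Z_N>0$ and
\be\label{main1}
|F_{N,\La}(n)|\le\frac{e}{1-\kappa}\,\frac{\kappa^n}{n}\qquad\text{for all }n\ge1 .
\ee
The same holds for periodic boundary conditions with $\bar B_L$ in place of $\bar B$. In particular, the conclusions of \cite[Theorem 2.1]{PT1} hold for every $\rho<\rho_0$.
\end{thm}

In units of $e^{-\beta\bar B}/(C_++C_-)$, the first expression in \eqref{rho0} alone gives a density between $1/(2e)=0.1839\ldots$ and $1/e=0.3678\ldots$. In the second, the stability factor multiplies only the attractive part. At low temperature the ranges of \cite{PT1,MP,S} all carry the factor $e^{-2\beta B}$, whereas $\bar B\le\frac{13}{12}B$ for three-dimensional radial potentials with an attractive tail \cite{dLPY}. When $\bar B$ is close to $2B$ the conditions need not be comparable.

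To compare with the virial series, let
\[
\Xi_\La(z):=\sum_{N\ge0}Z_Nz^N,\qquad
p_\La:=\frac1{|\La|}\log\Xi_\La,\qquad \varrho_\La(z):=zp_\La'(z).
\]
The {\it finite volume virial series} $P_\La$ is defined near the origin by $P_\La(\varrho_\La(z))=p_\La(z)$. We denote its radius of convergence by $R_\La$. When \eqref{dec} is known only for a range of $n$, we complement it by the remainder estimate
\be\label{rem}
\Bigl|\frac1N\log Z_N^{int}-\sum_{k=1}^nF_{N,\La}(k)\Bigr|\le Ce^{-cn}.
\ee

\begin{thm}\label{thm2}
Let $0<\kappa<1$. The first two statements hold for either boundary condition.
\begin{enumerate}[(i)]
\item Let $D\ni0$ be a bounded convex open subset of $\mathbb C$. Suppose that $\Xi_\La(z)$ and $\varrho_\La(z)/z$ do not vanish on $\overline D$, and that $|\varrho_\La|\ge R$ on $\partial D$. If $N\le\kappa R|\La|$, then $Z_N>0$ and
\[
|F_{N,\La}(n)|\le\frac{\sup_D|p_\La|}{R(1-\kappa)}\,\frac{\kappa^n}n\qquad\text{for all }n\ge1 .
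\]
\item If $N\le\kappa R_\La|\La|/3$, then $Z_N>0$ and $|F_{N,\La}(n)|\le 2\kappa^n/(n(1-\kappa))$ for all $n\ge1$.
\item For periodic boundary conditions let $0<\rho<\liminf_{L\to\infty}R_\La$. There are $C,c,\epsilon>0$ such that \eqref{dec} and \eqref{rem} hold for all large $L$, all $N\le\rho|\La|$ and all $n\le\epsilon|\La|$.
\end{enumerate}
\end{thm}

When $D$ is a disc, the hypothesis of (i) is the one through which the virial radius is bounded in \cite{LP}. So (i) contains the range of \cite{MP}, and any other bound obtained by that method.

For potentials of finite range we can use the infinite volume series
\[
P_\infty(\sigma):=\sigma-\sum_{n\ge1}\frac n{n+1}\beta_n\sigma^{n+1}.
\]
Let $R_c$ be the radius of convergence of $\log P_\infty'$. It is the virial radius, unless $P_\infty'$ vanishes in the virial disc, in which case it is the modulus of the nearest zero. We say that $\rho$ lies in the {\it gas phase} if there is $z_*>0$ such that a fixed complex neighbourhood of $[0,z_*]$ contains no zero of $\Xi_\La$ for large $L$, and $\liminf_L\varrho_\La(z_*)\ge\rho$.

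\begin{thm}\label{thm3}
Let $V$ have finite range, take periodic boundary conditions and let $\rho>0$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\rho<R_c$;
\item there are $C,c,\epsilon>0$ such that \eqref{dec} holds for all large $L$, all $N\le\rho|\La|$ and all $n\le\epsilon L$.
\end{enumerate}
If $\rho<R_c$ lies in the gas phase, the constants in (b) can be chosen so that \eqref{rem} holds as well.
\end{thm}

In Section~\ref{sec3} we estimate Newton coefficients and prove parts (i) and (ii) of Theorem~\ref{thm2}. In Section~\ref{sec4} we construct the convex set which gives Theorem~\ref{thm1}. Section~\ref{sec5} contains the proof of Theorem~\ref{thm2}(iii) and of the positive statements of Theorem~\ref{thm3}. The implication from (b) to (a) is proved in Section~\ref{sec6}.

\section{The cluster expansion as a Newton series}\label{sec3}

The {\it Newton coefficients} of a sequence $(a_j)$ are
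\[
\hat a_k:=\frac1{k!}\sum_{j=0}^k(-1)^{k-j}\binom kj a_j,
\qquad\text{so that}\quad a_j=\sum_{k\le j}(j)_k\,\hat a_k .
\]
Let $p(z)=z+O(z^2)$ be a convergent power series with real coefficients and let $\varrho:=zp'$. For complex $\nu\ne0$ put $Z_j(\nu):=[z^j]e^{\nu p(z)}$. Then $j!\,\nu^{-j}Z_j(\nu)$ is a polynomial in $1/\nu$ with constant term $1$. Let $h_j(\nu)$ be its logarithm, normalized to vanish at $\nu=\infty$, and let $d_k(\nu)$ be the Newton coefficients of $j\mapsto h_j(\nu)$. Note that $d_0=d_1=0$. For $p=p_\La$,
\be\label{Fd}
F_{N,\La}(n)=(N-1)_n\,d_{n+1}(|\La|).
\ee

For a formal power series $G$ let $\langle G\rangle_j:=[z^j](Ge^{\nu p})/Z_j(\nu)$, and let $T_k(G)$ be the Newton coefficients of this sequence. Set
\[
\cA:=z\partial_z+\nu\varrho .
\]
Since $z\partial_z(Ge^{\nu p})=(\cA G)e^{\nu p}$, we have $\langle\cA G\rangle_j=j\langle G\rangle_j$. The identity $(k-j)\binom kj=k\binom{k-1}j$ then gives the basic recursion
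\be\label{rec}
T_k\bigl((\cA-k)G\bigr)=T_{k-1}(G),\qquad T_{-1}:=0 .
\ee

\begin{defin}
Let $R>0$ and $K\ge1$. An $(R,K)$-chart for $p$ is an analytic change of variable $z=z(w)$ near the origin, with $z(0)=0\ne z'(0)$, such that
\[
p,\qquad w/\varrho,\qquad \chi:=\frac{z}{wz'(w)}-1
\]
extend to bounded analytic functions on $|w|<1$, with $|w/\varrho|\le1/R$ and $|\chi|\le K$.
\end{defin}

Given a chart, $\|G\|$ denotes the $\ell^2$ norm of the Taylor coefficients of $G$ in $w$, that is, the norm of the Hardy space $H^2$. Multiplication by a bounded analytic function has norm at most its supremum. For a linear functional we put $\|\ell\|^2:=\sum_i|\ell(w^i)|^2$.

\begin{lemma}\label{lem1}
Fix an $(R,K)$-chart and $k\ge1$. Let $\ell$ be a linear functional on formal power series which vanishes on constants and on multiples of $w^{k+1}$. Then
\[
\|\ell\circ(\cA-k)\|\ge(|\nu|R-Kk)\,\|\ell\| .
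\]
\end{lemma}

{\it Proof.} If $G(0)=0$ then $\|G/\varrho\|\le\|G\|/R$. Since $\ell(1)=0$, it follows that $\|\ell(\varrho\,\cdot)\|\ge R\|\ell\|$. It remains to show that $\|\ell\circ(k-z\partial_z)\|\le Kk\|\ell\|$.

Let $x_i:=\ell(w^i)$ and $y_i:=\ell(\chi w^i)$; both vanish for $i>k$. Multiplication by $\chi$ maps $w^mH^2$ into itself with norm at most $K$, so $\sum_{i\ge m}|y_i|^2\le K^2\sum_{i\ge m}|x_i|^2$. Summing over $m\ge1$ gives $\sum i|y_i|^2\le K^2\sum i|x_i|^2$. Now $z\partial_z=(1+\chi)w\partial_w$, and by convexity
\begin{align*}
\|\ell\circ(k-z\partial_z)\|^2&=\sum_{i\le k}|(k-i)x_i-iy_i|^2\\
&\le k\sum_{i\le k}\bigl((k-i)|x_i|^2+i|y_i|^2\bigr)\le K^2k^2\|\ell\|^2 .
\end{align*}
This proves the lemma.\qed

\begin{prop}\label{prop1}
If $p$ has an $(R,K)$-chart and $Kk<|\nu|R$, then $Z_j(\nu)\ne0$ for $j\le k$, and
\be\label{Tk}
|T_k(G)|\le\frac{\|G\|}{\prod_{i=1}^k(|\nu|R-Ki)} .
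\ee
For $k\ge2$ we also have
\be\label{dk}
|d_k(\nu)|\le\frac{|\nu|\,\|p\|}{(k-1)\prod_{i=1}^k(|\nu|R-Ki)} .
\ee
\end{prop}

{\it Proof.} Suppose that $Z_j(\nu)=0$ with $1\le j\le k$. Then $\ell(G):=[z^j](Ge^{\nu p})$ is a non-zero functional with $\ell(1)=0$ and $\ell\circ(\cA-j)=0$, contradicting Lemma~\ref{lem1}.

Next, $\|T_0\|=1$ and $T_j(1)=0$ for $j\ge1$. The lemma and \eqref{rec} give $(|\nu|R-Kj)\|T_j\|\le\|T_{j-1}\|$, which proves \eqref{Tk}.

Finally $\partial_\nu h_j=\langle p\rangle_j-j/\nu$, so $\partial_\nu d_k=T_k(p)$ for $k\ge2$. We integrate along the ray $t\nu$, $t\ge1$. Using $d_k(\infty)=0$ and $t|\nu|R-Ki\ge t(|\nu|R-Ki)$ we obtain \eqref{dk}.\qed

\medskip
Let $z(\sigma)$ be the inverse of $\varrho$ near the origin and let $P(\sigma):=p(z(\sigma))$. Then
\be\label{Pz}
P'(\sigma)=\frac{\sigma z'(\sigma)}{z(\sigma)},\qquad
z(\sigma)=\sigma\exp\int_0^\sigma\frac{P'(t)-1}{t}\,dt,\qquad
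z\partial_z=\frac{\sigma}{P'(\sigma)}\,\partial_\sigma .
\ee
Hence, if $\log P'$ is analytic and bounded on $|\sigma|<R$, then $w=\sigma/R$ is a chart with $\chi=1/P'-1$. We call it the {\it density chart} of radius $R$.

\medskip
{\it Proof of Theorem~\ref{thm2}(i) and (ii).}
Suppose that $p_\La$ has an $(R,1)$-chart, and let $\nu=|\La|$ and $n<N\le\kappa R\nu$. By Proposition~\ref{prop1} and \eqref{Fd}, $Z_N>0$ and
\be\label{Fb}
|F_{N,\La}(n)|\le\frac{\nu\|p_\La\|}{n(\nu R-n-1)}\prod_{i=1}^n\frac{N-i}{\nu R-i}
\le\frac{\|p_\La\|}{R(1-\kappa)}\,\frac{\kappa^n}{n}.
\ee

For (i), let $z(w)$ map the unit disc conformally onto $D$, with $z(0)=0$. The maximum principle gives $|w/\varrho_\La|\le1/R$. The Marx--Strohh\"acker theorem \cite{St} states that such a map onto a convex domain satisfies $\re(wz'/z)>1/2$. This is the same as $|\chi|<1$, so \eqref{Fb} applies.

For (ii), let $r\le R_\La$ be finite. By \eqref{Pz}, $z(\sigma)$ is analytic for $|\sigma|<r$. By continuation,
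\be\label{cont}
\Xi_\La(z(\sigma))=e^{|\La|P_\La(\sigma)},\qquad\varrho_\La(z(\sigma))=\sigma
\ee
there, so $z(\sigma)$ is univalent. Grunsky's inequality \cite[Chapter 4]{Du} states that $|\log(wf'/f)|\le\log\frac{1+|w|}{1-|w|}$ for $f$ univalent in the unit disc with $f(0)=0$. Thus
\be\label{gr}
|\log P_\La'(\sigma)|\le\log\frac{r+|\sigma|}{r-|\sigma|}.
\ee
For $|\sigma|<R:=r/3$ this gives $|1/P'_\La-1|\le1$ and $|P_\La|\le2R$. We apply \eqref{Fb} in the density chart.\qed

\section{A convex set of activities, proof of \eqref{main1}}\label{sec4}

Put $b:=\beta\bar B$, or $b:=\beta\bar B_L$ in the periodic case. We use only that, for non-empty configurations $X$ and all $x\in\La$,
\[
H(X)\ge-b(|X|-1),\qquad\int_\La\bigl(1-e^{-v_\pm(x,y)}\bigr)dy\le C_\pm .
\]
In the periodic case the second bound follows from the subadditivity of $1-e^{-t}$. By continuity of \eqref{rho0} and \eqref{main1} we may assume that $C_->0$.

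For $\phi:\La\to[0,\infty)$ let $\phi^X:=\prod_{x\in X}\phi(x)$ and
\[
\Xi(\phi):=\sum_{n\ge0}\frac{\zeta^n}{n!}\int_{\La^n}\phi^Xe^{-H(X)}dX,\qquad\zeta:=e^bz .
\]
For $\lambda\le1$ let $\cH_\lambda$ be the set of measurable $\phi\ge0$ with $\phi^Xe^{-H(X)}\le\lambda$ for all non-empty $X$. This set is preserved when $\phi$ is decreased. Stability gives
\[
\bar\phi:\equiv e^{-b}\in\cH_{e^{-b}},\qquad\phi_x:=e^{-b-v(x,\cdot)}\in\cH_1 .
\]
Moreover $\Xi_\La(z)=\Xi(\bar\phi)$ and
\be\label{dens}
\frac{\varrho_\La(z)}z=\frac1{|\La|}\int_\La\frac{\Xi(\phi_x)}{\Xi(\bar\phi)}\,dx .
\ee

For $0\le\phi'\le\phi$ define
\[
r(\phi,\phi';y):=\zeta\,\phi(y)\,\frac{\Xi(\phi'e^{-v(y,\cdot)})}{\Xi(\phi')} .
\]
If $\Xi(\phi')\ne0$ for all $\phi'\le\phi$, then differentiating $\log\Xi(\phi(1-tg))$ gives, for measurable $0\le g\le1$,
\be\label{int}
\frac{\Xi(\phi)}{\Xi(\phi(1-g))}=\exp\int_0^1dt\int_\La g(y)\,r\bigl(\phi,\phi(1-tg);y\bigr)\,dy .
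\ee

We need a second identity. Given a configuration, open a bond between each pair $x,y$ independently with probability $1-e^{-v_-(x,y)}$. Requiring a bond to be closed turns the factor $e^{-v}$ of its pair into $e^{-v_+}$. Let $\Pi(Y)$ be the probability that the open bonds inside $Y$ connect $Y$. Summing over the component $Y=(y_1,\dots,y_n)$ of $y_1=y$, we get
\be\label{clu}
r(\phi,\phi';y)=\sum_{n\ge1}\frac{\zeta^n}{(n-1)!}\int m(Y)\,\Pi(Y)\,
\frac{\Xi\bigl(\phi'\prod_{i=1}^ne^{-v_+(y_i,\cdot)}\bigr)}{\Xi(\phi')}\,dy_2\cdots dy_n ,
\ee
where $m(Y):=\phi(y_1)\phi'(y_2)\cdots\phi'(y_n)e^{-H(Y)}$. The rearrangement is allowed because the numerator is an entire series with non-negative coefficients. If $\phi\in\cH_\lambda$ then $m(Y)\le\lambda$. A union bound over spanning trees and Cayley's formula give
\be\label{tree}
\int\Pi(Y)\,dy_2\cdots dy_n\le n^{n-2}C_-^{n-1}.
\ee

The two expressions in \eqref{rho0} correspond to two choices of parameters:
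\[
\text{(I)}\ \ \lambda=1,\ \ \tau=\frac1{C_++2C_-};\qquad
\text{(II)}\ \ \lambda=e^{-b},\ \ \tau=\frac1{e^{-b}C_++3C_-}.
\]
Thus $\rho_0$ is the larger of the two values of $e^{-b-1}\tau$. Set
\[
\mu:=\lambda\tau C_+,\qquad s:=\tau C_-,\qquad\eta:=1-e^{-s},\qquad\omega:=\mu(1+\eta).
\]
Then $\mu+2s=1$ in case (I) and $\mu+3s=1$ in case (II). In both cases $0<\eta\le s\le1/2$ and $\omega<1$.

Let $\mathbb D$ be the closed unit disc. For a closed interval $I$ of length $\omega$ define
\begin{gather*}
S:=\{te^{i\vartheta}:0\le t\le1,\ \vartheta\in I\},\qquad
Q:=(1-\eta)S+\eta\mathbb D,\\
Q_0:=\operatorname{conv}\bigl(\{0\}\cup((1-\eta)e^{iI}+\eta\mathbb D)\bigr).
\end{gather*}
These sets are convex, $Q_0\subset Q\subset\mathbb D$, and $0$ is an interior point of $Q$. Since $\omega<\pi/3$, the diameter of $S$ is $1$ and that of $Q$ is $1+\eta$.

\begin{lemma}\label{lem2}
For every $\theta\in[0,\pi]$ one can choose $I$ so that $\theta-\mu\im Q\subset I$ and
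\[
-\min\re Q=a(\theta):=\eta+(1-\eta)\max\bigl\{0,-\cos\min(\theta+\mu\eta,\pi)\bigr\}.
\]
The set $D_*:=\{te^{i\theta}:|\theta|\le\pi,\ 0\le t<\tau e^{-s-\mu a(|\theta|)}\}$ is convex.
\end{lemma}

{\it Proof.} Put $\delta:=\mu\eta$ and $\gamma:=\mu(1-\eta)$. For $t\in[0,1]$ consider
\[
I_t:=[\theta-\delta-\gamma(1-t),\ \theta+\delta+\gamma t],
\]
and let $m_\pm(t)\in[0,1]$ be the maximum of $\pm\im$ on the corresponding sector. Take the least $t$ with $m_-(t)\le t$. By continuity $m_-(t)=t$. Since the sector has diameter $1$, $m_+(t)\le1-t$. This gives $\theta-\mu\im Q\subset I_t$.

To compute $\min\re Q$ we distinguish three cases. If $\theta+\delta\ge\pi$, then $\pi\in I_t$. If $\omega\le\theta+\delta<\pi$, then $I_0\subset[0,\pi]$, so $t=0$. If $\theta+\delta<\omega$, then $I_t\subset(-1,2)$, and either $t=0$ or $m_-(t)>0$; so $I_t$ contains a negative number, and $I_t\subset(-1,1)$. In each case we find $-a(\theta)$.

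The function $\Gamma(\theta):=\mu a(|\theta|)$ is Lipschitz on the circle. Its derivative has only upward jumps, and $\Gamma''\ge-1$ elsewhere. Hence $(e^\Gamma)''+e^\Gamma\ge0$ as a distribution. This means that $|\zeta|e^{\Gamma(\arg\zeta)}$ is a convex function, and $D_*$ is one of its sublevel sets.\qed

\begin{lemma}\label{lem3}
Let $\zeta_*\in\partial D_*$ have argument $\theta\in[0,\pi]$, choose $I$ as in Lemma~\ref{lem2}, and let $\zeta=t\zeta_*$ with $0\le t\le1$. For all $\phi\in\cH_\lambda$, $0\le\phi'\le\phi$ and $y\in\La$,
\be\label{inv}
\Xi(\phi')\ne0\qquad\text{and}\qquad r(\phi,\phi';y)\in\lambda\tau Q .
\ee
For $\phi=\bar\phi$, the terms $n\ge2$ of \eqref{clu} have total modulus at most $e^s-1$ times that of the first term, and $r(\bar\phi,\phi';y)\in te^{-b}\tau Q_0$.
\end{lemma}

{\it Proof.} Call $t$ good if \eqref{inv} holds for all $\phi,\phi',y$. Clearly $0$ is good. Suppose that $t$ is good. Apply \eqref{int} successively with $g=1-e^{-v_+(y_i,\cdot)}$, $i=1,\dots,n$. The ratio in \eqref{clu} becomes $\prod_ie^{-u_i}$, where $u_i\in\mu Q$ and $u_1$ does not depend on $y_2,\dots,y_n$. By Lemma~\ref{lem2},
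\be\label{fac}
\zeta e^{-u_i}\in t\tau e^{-s}S=t\tau(1-\eta)S .
\ee
Hence the first term of \eqref{clu} lies in $t\lambda\tau(1-\eta)S$. By \eqref{tree} and the identity $\sum_{n\ge1}\frac{n^{n-1}}{n!}(se^{-s})^{n}=s$, the other terms have total modulus at most
\[
t\lambda\tau e^{-s}\sum_{n\ge2}\frac{n^{n-1}}{n!}(se^{-s})^{n-1}
=t\lambda\tau e^{-s}(e^s-1)=t\lambda\tau\eta .
\]
So $r(\phi,\phi';y)\in t\lambda\tau Q$. For $t<1$ this is a compact subset of the interior of $\lambda\tau Q$.

At a good $t$, \eqref{int} with $g=1$ gives $|\Xi(\phi')|\ge e^{-\tau|\La|}$. The numerator and the denominator of $r$ are entire in $\zeta$ and bounded by $(1+|\zeta|)e^{|\zeta||\La|}$, so they are equicontinuous in $t$, uniformly in $\phi,\phi',y$. The set of good $t$ is therefore closed, and it contains a neighbourhood of each good $t<1$. So it is $[0,1]$.

For $\phi=\bar\phi$ the first term equals $e^{-b}\zeta e^{-u_1}$, and $m(Y)\le e^{-b}$. We factor out this term and use \eqref{fac} for $i\ge2$, which gives the relative bound $e^s-1$. The last claim follows from \eqref{fac} and $(1-\eta)(e^s-1)=\eta$.\qed

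\medskip
{\it Proof of \eqref{main1}.}
We verify the hypotheses of Theorem~\ref{thm2}(i) for $D=e^{-b}D_*$ and $R=e^{-b-1}\tau$. By conjugation it suffices to consider $\zeta\ne0$ as in Lemma~\ref{lem3}. That lemma gives $\Xi_\La(z)\ne0$. Since $\varrho_\La(z)$ is the average of $r(\bar\phi,\bar\phi;x)$ over $x$, it also gives $|\varrho_\La(z)|\le te^{-b}\tau$. Integrating along the ray, $|p_\La|\le e^{-b}\tau=eR$.

To bound $\varrho_\La$ from below, we insert in \eqref{dens} the profile $\phi'_x:=\bar\phi\, e^{-v_+(x,\cdot)}=\phi_xe^{-v_-(x,\cdot)}$ and write
\[
\Xi(\bar\phi)/\Xi(\phi'_x)=e^{u},\qquad\Xi(\phi_x)/\Xi(\phi'_x)=e^{u'} .
\]
By \eqref{int} and Lemma~\ref{lem3} we can take $u\in\mu Q_0$. In case (I), $\phi_x\in\cH_\lambda$, so we can take $u'\in sQ$. In case (II), $e^{u'}$ is the ratio of $r(\bar\phi,\bar\phi;x)$ to its first term. Thus $|e^{u'}-1|\le e^s-1$, and we can take
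\[
|u'|\le-\log(2-e^s)\le s+3s^2 .
\]
The last inequality holds for $s\le1/3$ because $-\log(2-e^s)=s+s^2+\cdots$ has non-negative coefficients and is less than $0.51$ at $s=1/3$.

Let $\xi$ be a leftmost point of $S$, chosen with $\xi=0$ or $|\xi|=1$. Then $q_0:=(1-\eta)\xi-\eta$ lies in $Q$ and $\re q_0=-a(\theta)$. We claim that
\[
E_x:=\mu q_0-s-u+u'\qquad\text{satisfies}\qquad|E_x|\le1 .
\]
In case (II), the diameter of $Q$ gives
\[
|E_x|\le\mu(1+s)+2s+3s^2=1 .
\]
In case (I) with $|\xi|=1$, every point of $Q_0$ is within distance $1$ of $q_0$, because $|q_0|\le1$ and $(1-\eta)\omega+2\eta\le\mu+2s=1$. So $|E_x|\le\mu+2s=1$. In case (I) with $\xi=0$, the diameter of $S$ gives $|u-u'|\le(1-\eta)\max(\mu,s)+\eta(\mu+s)$. Hence
\[
|E_x|\le s+\max(\mu,s)+\eta\bigl(\mu+\min(\mu,s)\bigr)\le s+\max(\mu,s)+\min(\mu,s)=1,
\]
where we used $\eta(\mu+s)\le s$ and $2\eta\le1$. This proves the claim.

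On $\mathbb D$ we have $\re e^E\ge1/e$. Indeed $\log\cos y\ge\sqrt{1-y^2}-1$ on $[0,1]$, as one sees by differentiating. Since $q_0$ does not depend on $x$, \eqref{dens} gives
\[
\Bigl|\frac{\varrho_\La(z)}z\Bigr|
=e^{s+\mu a(\theta)}\Bigl|\frac1{|\La|}\int_\La e^{E_x}dx\Bigr|\ge e^{s+\mu a(\theta)-1}.
\]
So $\varrho_\La(z)/z$ has no zero in $\overline D$, and $|\varrho_\La|\ge R$ on $\partial D$. This proves \eqref{main1}. The last statement of Theorem~\ref{thm1} follows from \eqref{BL}.\qed

\section{Up to the virial radius, proof of \eqref{rem}}\label{sec5}

The boundary conditions are now periodic and $\nu:=|\La|$. We treat two settings together.
\begin{enumerate}[(A)]
\item For Theorem~\ref{thm2}(iii): $p:=p_\La$, $M:=|\La|$ and $\rho<R_*:=\liminf R_\La$.
\item For Theorem~\ref{thm3}: $p$ is the infinite volume Mayer series, so that $P=P_\infty$; $M:=L$ and $\rho<R_*:=R_c$.
\end{enumerate}
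In (B), a connected cluster of few particles cannot wind around the torus. So there is $c_0>0$ such that $p$ and $p_\La$ have the same coefficients up to order $c_0L$, and $Z_j=Z_j(\nu)$ for $j\le c_0L$. Below, $L$ is large, and $C,c>0$ denote constants independent of $L$ and of the number of particles.

Fix $\rho<\rho_1<\rho_2<R<R'<R_*$. Then $|\log P'|\le C$ on $|\sigma|\le R'$; in (A) this follows from \eqref{gr}. We use the density chart of radius $R$, for which $K\le C$. Let $m:=\lfloor\epsilon M\rfloor+1$, with $\epsilon$ so small that $\nu R-Km\ge\nu\rho_2$ and, in (B), $m\le c_0L$. Proposition~\ref{prop1} gives
\be\label{trunc}
|T_k(G)|\le\|G\|(\nu\rho_2)^{-k},\qquad|d_k|\le C\nu(\nu\rho_2)^{-k}\qquad(k\le m).
\ee
Hence $|F_{N,\La}(n)|\le C(\rho/\rho_2)^n$ for $n<m$ and $N\le\rho\nu$. This proves \eqref{dec} in Theorem~\ref{thm2}(iii), and that (a) implies (b) in Theorem~\ref{thm3}.

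For the remainder we need the following lemma, which is proved in Subsection~\ref{sec5.1}.

\begin{lemma}\label{lem4}
Let $0<z_-<z_+$ and $0<\delta<\pi$. There is $c>0$ such that, for large $L$,
\[
|\Xi_\La(ze^{i\theta})|\le e^{-c|\La|}\,\Xi_\La(z)
\qquad\text{for }z\in[z_-,z_+],\ \delta\le|\theta|\le\pi .
\]
\end{lemma}

{\it Proof of \eqref{rem}.}
In (B) we now assume that $\rho$ lies in the gas phase. Let $\tilde h_j:=\sum_{k\le m}(j)_kd_k$. In view of the bound on the terms, it suffices to show that
\be\label{goal}
|\log Z_j^{int}-\tilde h_j|\le Cje^{-cM}\qquad\text{for }j\le\rho\nu .
\ee
For $j\le\rho_0\nu/2$ this follows from Theorem~\ref{thm1}. Fix $j$ with $\rho_0\nu/2<j\le\rho\nu$ and put $\cT:=\sum_{k\le m}(j)_kT_k$. We shall prove that $Z_j>0$, that $|\tilde h_{j-1}-\tilde h_j|\le C$, and that
\be\label{two}
\frac j\nu\,e^{\tilde h_{j-1}-\tilde h_j}=\cT(z)+O(e^{-cM}),\qquad
\frac{Z_{j-1}}{Z_j}=\cT(z)+O(e^{-cM}).
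\ee
Since $Z_{j-1}/Z_j=(j/\nu)Z_{j-1}^{int}/Z_j^{int}$, taking logarithms and summing over $j$ then gives \eqref{goal}.

\smallskip
{\it Step 1: the first relation in \eqref{two}.}
Let $J:=\lfloor\rho_1\nu\rfloor$ and, for a sequence $a$, put $|a|_J:=\sum_k(J)_k|\hat a_k|$. This seminorm is submultiplicative, because a product $(i)_k(i)_l$ is a non-negative combination of falling factorials of $i$. By \eqref{trunc}, the sequence
\[
a_i:=\tilde h_i-\tilde h_{i+1}=-\sum_{k=2}^m kd_k\,(i)_{k-1}
\]
has $|a|_J\le C$. Hence $|a_{j-1}|\le C$, and $f_i:=e^{a_i}$ satisfies $|f|_J\le C$. For $i<m$ we have
\[
f_i=\frac{\nu}{i+1}\langle z\rangle_{i+1}=\nu\sum_{k=1}^{i+1}(i)_{k-1}T_k(z),
\]
so $\hat f_k=\nu T_{k+1}(z)$ for $k<m$. Therefore
\[
\Bigl|f_{j-1}-\frac\nu j\,\cT(z)\Bigr|\le\sum_{k\ge m}(j-1)_k|\hat f_k|\le(j/J)^m|f|_J\le Ce^{-cM}.
\]

{\it Step 2: an approximate inverse of $\cA-j$.}
Let $\sigma_j:=j/\nu$, so that $\cA-j=\nu(\sigma-\sigma_j)+z\partial_z$. Starting from $G_0:=z(\sigma)$, define analytic functions of $\sigma$ by
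\[
g_i:=\frac{G_i-G_i(\sigma_j)}{\nu(\sigma-\sigma_j)},\qquad
G_{i+1}:=-\frac{\sigma}{P'(\sigma)}\,g_i' .
\]
By \eqref{Pz}, $(\cA-j)g_i=G_i-G_i(\sigma_j)-G_{i+1}$. We take $q$ steps and apply Cauchy's estimate on equally spaced circles between the radii $R'$ and $R$. Each step multiplies the supremum of $|G_i|$ by at most $Cq/\nu$, which is at most $1/2$ for $q=\lfloor c\nu\rfloor$ with $c$ small. With $g:=\sum_{i<q}g_i$ and $\alpha:=\sum_{i<q}G_i(\sigma_j)$ we obtain, on $|\sigma|\le R$,
\be\label{app}
(\cA-j)g=z-\alpha-G_q,\qquad|g|\le C/\nu,\quad|\alpha|\le C,\quad|G_q|\le Ce^{-c\nu}.
\ee
By \eqref{rec}, the sum defining $\cT((\cA-j)g)$ telescopes to $-(j)_{m+1}T_m(g)$, which is $O(e^{-cM})$ by \eqref{trunc}. Also $\cT(1)=1$ and $\|\cT\|\le C$. Applying $\cT$ to \eqref{app} thus gives
\be\label{alpha}
\cT(z)=\alpha+O(e^{-cM}).
\ee

{\it Step 3: the partition function near the saddle point.}
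By \eqref{Pz}, $z_j:=z(\sigma_j)$ lies in a fixed compact subset of $(0,\infty)$, and $z'(\sigma_j)\ge c$. So $z(\sigma)$ has a local inverse $\sigma(z)$, with values in $|\sigma|<R$, on a disc of fixed radius around $z_j$. After shrinking this disc we have on it
\be\label{loc}
\Xi_\La(z)=e^{\nu P(\sigma(z))}\bigl(1+O(e^{-cM})\bigr).
\ee
In (A) this is exact, by \eqref{cont}.

In (B), take a thin zero-free rectangle around $[0,z_*]$. On it $\re p_\La\le C$ by stability, and $p_\La(0)=0$. By the Borel--Carath\'eodory inequality and Vitali's theorem, $p_\La$ is locally bounded and converges to an analytic continuation of $p$. The difference $p_\La-p$ vanishes to order at least $c_0L$ at the origin. Schwarz's lemma, in a smaller rectangle, gives $|p_\La-p|\le Ce^{-cL}$ in a fixed neighbourhood of $[0,z_*]$. The function $z(\sigma)$ increases on $[0,R']$, and the identities $p(z(\sigma))=P(\sigma)$ and $\varrho(z(\sigma))=\sigma$ persist as long as $z(\sigma)\le z_*$. Since $\varrho(z_*)\ge\rho$, we get $z(\rho)\le z_*$, and \eqref{loc} follows. Here and below, powers of $\nu\le M^d$ are absorbed into $e^{-cM}$.

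\smallskip
{\it Step 4: the second relation in \eqref{two}.}
On the circle $z=z_je^{i\theta}$ let $\Phi(\theta):=e^{-ij\theta}\Xi_\La(z)/\Xi_\La(z_j)$. Then
\be\label{cau}
\int_{-\pi}^\pi\Phi\,d\theta=\frac{2\pi z_j^j}{\Xi_\La(z_j)}Z_j,\qquad
\int_{-\pi}^\pi(z-\alpha)\Phi\,d\theta=\frac{2\pi z_j^j}{\Xi_\La(z_j)}(Z_{j-1}-\alpha Z_j).
\ee
By \eqref{loc}, for $|\theta|\le\delta$ we have $\Phi=(1+O(e^{-cM}))\Phi_0$, where
\[
\Phi_0:=e^{\nu P(\sigma(z))-\nu P(\sigma_j)-ij\theta}
=\exp\Bigl(-\frac{\nu\sigma_j\theta^2}{2P'(\sigma_j)}+O(\nu|\theta|^3)\Bigr).
\]
Fix $\delta$ so small that $|\Phi_0|\le e^{-c\nu\theta^2}$ on this arc. By Lemma~\ref{lem4}, the rest of the circle contributes $O(e^{-c\nu})$ to both integrals. Laplace's method shows that the first integral is at least $c\nu^{-1/2}$, so $Z_j>0$. By \eqref{app},
\[
(z-\alpha)\Phi_0=-i\,\partial_\theta(g\Phi_0)+G_q\Phi_0 ,
\]
so the second integral is $O(e^{-cM})$. Hence \eqref{cau} gives $Z_{j-1}/Z_j=\alpha+O(e^{-cM})$. Together with \eqref{alpha} this proves \eqref{two}.\qed

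\subsection{Decay of the characteristic function}\label{sec5.1}

As in the local limit theorem of \cite{DT}, we condition on most of the system and extract the decay from a dilute part. Here the dilute part consists of particles without attractive bonds.

\medskip
{\it Proof of Lemma~\ref{lem4}.}
Take the random bonds of Section~\ref{sec4} and let $\iota(X)$ be the number of isolated particles of $X$. Averaging over the bonds, define
\[
W_t(X):=e^{-H(X)}\,\E\bigl[z^{|X|-\iota(X)}t^{\iota(X)}\bigr],\qquad
\Xi(z,t):=\sum_n\frac1{n!}\int_{\La^n}W_t(X)\,dX .
\]
Then $\Xi(z,z)=\Xi_\La(z)$. An isolated particle interacts with all others through $v_+$. Therefore
\be\label{split}
\Xi(z,t+\xi)=\sum_n\frac1{n!}\int_{\La^n}W_t(X)\,\Xi^+_X(\xi)\,dX,
\ee
where $\Xi^+_X(\xi)$ is the grand canonical partition function with potential $v_+$ and activity $\xi f_X$, and $f_X(y):=\prod_{x\in X}e^{-v_+(x,y)}$.

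Penrose's inequality \cite{Pe} bounds the connected graph sums of a non-negative potential by the corresponding sums over trees. For small $\xi$ it gives
\[
\Bigl|\log\Xi_X^+(\xi)-\xi\int_\La f_X\Bigr|
\le\sum_{n\ge2}\frac{n^{n-2}}{n!}C_+^{n-1}|\xi|^n\int_\La f_X\le C|\xi|^2\int_\La f_X .
\]
Fix a sufficiently small $\xi\in(0,z_-/2)$ and put $\xi':=\xi(1+\cos\delta)/2$. Then $|\Xi_X^+(\xi e^{i\theta})|\le\Xi_X^+(\xi')$ for $\delta\le|\theta|\le\pi$. Since $W_t(X)$ is homogeneous in $(z,t)$, \eqref{split} gives
\[
|\Xi_\La(ze^{i\theta})|\le\Xi(z,z-\xi+\xi').
\]
It remains to prove that $\partial_t\log\Xi(z,t)\ge c|\La|$ for $z/2\le t\le z$.

Sample $X$ with weight $W_t$ and, independently, a uniform point $x\in\La$. Form $Y\subset X$ by keeping each $y\in X$ independently with probability $1-e^{-v_+(x,y)}$. By \eqref{split},
\[
\partial_t\log\Xi(z,t)=|\La|\,\PP(Y=\emptyset).
\]
Jensen's inequality and stability give $\E|X|\le\log\Xi_\La(ez)\le C|\La|$. So for a large fixed $r$, with probability at least $3/4$ all points of $Y$ lie within distance $r$ of $x$ on the torus. For such points $y$,
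\[
v_-(y,y')\le\beta\sum_{n\in\Z^d}\psi\bigl((|x-y'+nL|-r)_+\bigr),
\]
and the integral of the right side over $x\in\La$ is a finite constant. By Markov's inequality there is thus a fixed $k$ for which the event
\[
\mathcal G:=\Bigl\{\sum_{y'\in X\setminus\{y\}}v_-(y,y')\le k\ \text{ for all }y\in Y\Bigr\}
\]
has probability at least $1/2$.

On $\mathcal G$ we have $W_t(X)\le(ze^{2k})^{|Y|}W_t(X\setminus Y)$. Indeed, the energy accounts for a factor $e^{k|Y|}$. Moreover $\iota(X\setminus Y)-\iota(X)$ is at most the number $\ell$ of open bonds between $Y$ and $X\setminus Y$. This number is independent of the bonds inside $X\setminus Y$, and $\E(z/t)^\ell\le\E\,2^\ell\le e^{k|Y|}$. Integrating over $Y$, with $x$ and $X\setminus Y$ fixed, we conclude that
\[
\tfrac12\le\PP(\mathcal G)\le\PP(Y=\emptyset)\,\exp\bigl(ze^{2k}C_+\bigr).
\]
This is the required lower bound.\qed

\section{The threshold $R_c$, end of the proof of Theorem~\ref{thm3}}\label{sec6}

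Let $p$ be the infinite volume Mayer series, $P=P_\infty$, and
\[
\cB_n(x):=(n+1)\,x^{-n}d_{n+1}(1/x).
\]
Then $B_\La(n)=\cB_n(L^{-d})$ whenever $n+1\le c_0L$. By \eqref{dk} in a density chart of small radius, there are $c_1,C_1>0$ such that $\cB_n$ is analytic and
\be\label{crude}
|\cB_n(x)|\le C_1^n\qquad\text{for complex }|x|\le c_1/n .
\ee
The singularity at $x=0$ is removable because of this bound.

\begin{lemma}\label{lem5}
We have $\cB_n(0)=\beta_n$ and, for small $\sigma$,
\[
\sum_{n\ge1}\frac{\cB_n'(0)}{n+1}\sigma^{n+1}=\frac12\bigl(\log P'(\sigma)+1-P'(\sigma)\bigr).
\]
\end{lemma}

{\it Proof.} Fix a small $\sigma>0$ and let $j\to\infty$ with $\nu=1/x=j/\sigma$. Newton's formula reads
\[
h_j(\nu)=\nu\sum_{n=1}^{j-1}\frac{\cB_n(x)}{n+1}\prod_{i=0}^n(\sigma-ix).
\]
Here $x\le\sigma/n$. By \eqref{crude} we can expand each term to first order in $x$, with error $O(C^n\sigma^{n-1}x^2)$. This gives
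\[
h_j(\nu)=\nu\sum_n\frac{\cB_n(0)}{n+1}\sigma^{n+1}
+\sum_n\frac{\cB_n'(0)}{n+1}\sigma^{n+1}-\frac12\sum_nn\cB_n(0)\sigma^n+o(1).
\]
On the other hand, for small $z>0$ we have $\re p(ze^{i\theta})-p(z)\le-\frac z2(1-\cos\theta)$, because $1-\cos k\theta\le k^2(1-\cos\theta)$. Laplace's method on the circle of radius $z(\sigma)$ and Stirling's formula give
\[
h_j(\nu)=\nu\varphi(\sigma)+\tfrac12\log P'(\sigma)+o(1),\qquad
\varphi:=P-\sigma-\sigma\log\frac{z(\sigma)}\sigma .
\]
By \eqref{Pz}, $\sigma\varphi''=1-P'=\sum_nn\beta_n\sigma^n$. Comparing the two expansions proves the lemma.\qed

\medskip
{\it Proof that (b) implies (a).}
Let $c$ be the constant in (b) and fix $\rho<\rho'<\rho e^c$. Take $N=\lfloor\rho|\La|\rfloor$ and $L\ge An$, with $A$ a large constant. Then (b) applies, $n+1\le c_0L$, and $(N-n)/|\La|\ge\rho'e^{-c}$. So \eqref{exp} gives
\be\label{real}
|\cB_n(x)|\le Cn(\rho')^{-n}\qquad\text{for }0\le x\le(An)^{-d}.
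\ee
For large $A$ this interval lies in $|x|\le c_1/(2n)$. By \eqref{crude}, for a large fixed integer $A'$ the Taylor polynomial of $\cB_n$ of degree $A'n$ approximates $\cB_n$ there within $(\rho')^{-n}$. So this polynomial satisfies \eqref{real} as well.

The Markov brothers' inequality states that a polynomial $q$ of degree $k$ on an interval of length $l$ satisfies $\sup|q'|\le2k^2l^{-1}\sup|q|$. We obtain
\[
|\cB_n(0)|+|\cB_n'(0)|\le Cn^{d+3}(\rho')^{-n}.
\]
By Lemma~\ref{lem5}, the series of $P'$ and of $\log P'+1-P'$ both converge for $|\sigma|<\rho'$. Hence $R_c\ge\rho'>\rho$.\qed

\section{Appendix: periodic stability and the cut-off}

{\it Proof of \eqref{BL}.}
Take $n$ points with finite periodic energy $U$. Apply \eqref{stab} to the union of their translates by $kL$, $k\in\{1,\dots,l\}^d$, divide by $l^d$ and let $l\to\infty$. For large $L$ this gives
\[
U\ge-Bn-\frac n2\sum_{k\ne0}\psi(|k|L)=-(B+o(1))\,n,
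\]
uniformly in $n$ as $L\to\infty$. We use this for $n>n_0$.

For $n\le n_0$, translate the points on the torus so that all coordinate differences are at most $L(1-1/n_0)$. Then $|q_i-q_j+kL|\ge|k|_\infty L/n_0$ for $k\ne0$, so $U\ge-\bar B(n-1)-o(1)$. Thus $\limsup\bar B_L\le\max\{\bar B,(1+1/n_0)B\}$, and we let $n_0\to\infty$.\qed

\medskip
We finally show that analyticity and univalence of $z(\sigma)$ in a disc do not by themselves give \eqref{dec} for all $n$ in that disc. Let $p(z)$ be the pressure of hard rods of unit length, so that $z=pe^p$ and $P(\sigma)=\sigma/(1-\sigma)$. For $|\sigma|<1/2$ we have $|P|<1$ and $\re P>-1/3$; in particular $z(\sigma)$ is univalent. Compare
\[
e^{\nu p(z)}\qquad\text{and}\qquad e^{\nu p(z)}+e^{-\nu/3}z^2 .
\]
As $\nu\to\infty$ their ratio tends to $1$ locally uniformly on the image of this disc. By Rouch\'e's theorem, for large $\nu$ both have an inverse density function which is analytic and univalent for $|\sigma|<0.495$.

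The two sequences $h_j$ differ only at $j=2$, by an amount asymptotic to $2\nu^{-2}e^{-\nu/3}$. So the two values of $NF(n)$ differ by $\binom N{n+1}\binom{n+1}2$ times this amount. For $N=\lfloor0.49\nu\rfloor$ and $n=\lfloor N/2\rfloor$ the difference grows exponentially, because $0.49\log2>1/3$. Hence at least one of the two expansions violates \eqref{dec}. We do not claim that the second function comes from a pair potential.

\end{document}
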